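\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Composition polytopes and edge subdivisions]
{Composition polytopes and edge subdivisions of the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chapoton's $h$-vector of a composition counts the lattice points of an
associated polytope by the size of their support. Athanasiadis proved that
this vector is gamma-positive and, using results of Reiner and Welker on
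graded posets, that it is the $h$-vector of a flag simplicial polytope. This
paper gives a short elementary proof of his theorem. The flag polytope is
obtained from the cross-polytope by subdividing an explicit list of edges,
and its $h$-vector is computed by a single induction. The same construction
works for all arbors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\sigma = (r_1,\dots,r_k)$ be a composition of a positive integer $n$,
with partial sums $s_i = r_1 + \cdots + r_i$. The \emph{composition polytope}
$\qQ_\sigma$ consists of the points $x \in \RR_{\ge 0}^n$ which satisfy
\[ x_1 + x_2 + \cdots + x_{s_i} \le s_i \qquad (1 \le i \le k). \]
It belongs both to the family of Pitman--Stanley polytopes~\cite{SP02} and to
Chapoton's family of arbor polytopes~\cite{Cha25}. Writing $\supp(x)$ for the
set of positions of the nonzero coordinates of $x$, we set
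\[ h(\sigma,t) = \sum_{x \in \qQ_\sigma \cap \NN^n} t^{\# \supp(x)}. \]

Chapoton~\cite[Section~0.1]{Cha25} conjectured that this is the
$h$-polynomial of a simplicial polytope. He suggested that the polytope can be
taken to be \emph{flag}, so that any set of pairwise adjacent vertices spans a
face of its boundary. Athanasiadis confirmed both predictions. He also showed
that $h(\sigma,t)$ is \emph{$\gamma$-positive}, that is, a nonnegative integer
combination of the polynomials $t^i (1+t)^{n-2i}$ for $0 \le i \le n/2$.

\begin{theorem}[{\cite[Theorem~1.2]{Ath26}}] \label{thm:main}
Let $\sigma$ be a composition of $n$. There is a flag simplicial polytope of
dimension $n$ whose $h$-polynomial is $h(\sigma,t)$. Furthermore,
$h(\sigma,t)$ is $\gamma$-positive, and hence palindromic and unimodal.
\end{theorem}

The difficult part is to find the flag polytope. The proof in~\cite{Ath26}
passes through lattice paths to identify $h(\sigma,t)$ with the Eulerian
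polynomial of a graded poset of width two. It then invokes the work of Reiner
and Welker~\cite{RW05}, who attach a simplicial sphere to every graded poset,
compute its $h$-polynomial, and prove that it is polytopal and, in width two,
flag. More recently, Thawinrak~\cite{Tha26} and Zhong~\cite{Zh26} extended
$\gamma$-positivity to the preorder polytopes of~\cite{AC26}, which include
arbor polytopes. Thawinrak also obtains a simplicial polytope in that
generality, by means of the $g$-theorem, which does not provide flagness.

This paper proves Theorem~\ref{thm:main} by building the polytope directly.
For $1 \le a \le n$, let $c(a)$ be the smallest partial sum $s_i$ which is at
least $a$. Take the $n$-dimensional cross-polytope, with pairs of opposite
vertices $u_a, v_a$, and subdivide the edges $\{u_a, v_b\}$ with $b \ne a$ and
$b \le c(a)$, in the lexicographic order of the pairs $(a,b)$. Edge
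subdivisions preserve flagness and polytopality, so only the $h$-polynomial
needs to be computed. We do this for an arbitrary list of edges, in terms of
the greedy matching algorithm. The only outside result used is the description
of the convex hull of a polytope and a point.

The construction also applies to arbors, where, to our knowledge, the
existence of a flag polytope had remained open.

\begin{theorem} \label{thm:arbor}
For every arbor $\tau$ on an $n$-element set, $h(\tau,t)$ is the
$h$-polynomial of a flag simplicial polytope of dimension $n$.
\end{theorem}

Section~\ref{sec:gamma} derives the $\gamma$-expansion of $h(\sigma,t)$.
Section~\ref{sec:polytope} shows that the subdivided cross-polytope has the
same expansion, which completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:arbors} is not needed for that proof; it recalls the
definition of $h(\tau,t)$ and proves Theorem~\ref{thm:arbor}. The separate
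results of~\cite{Ath26} on Ehrhart polynomials are not revisited here.

We write $\NN$ for the set of nonnegative integers, $[n]$ for
$\{1,\dots,n\}$ and $\# S$ for the number of elements of $S$.

\section{Gamma-positivity}
\label{sec:gamma}

This section proves the second assertion of Theorem~\ref{thm:main}. The
encoding of lattice points and the resulting formula are due to
Athanasiadis~\cite[Section~2]{Ath26}. Stating his condition in the counting
form~(\ref{eq:count}), as is also done in~\cite{Zh26}, removes the need for a
case analysis.

Let $S = \{a_1 < \cdots < a_m\}$ and $T = \{b_1 < \cdots < b_m\}$ be subsets
of $[n]$ of the same size. We call the pair $(S,T)$ \emph{admissible} if
\begin{equation} \label{eq:adm}
b_j \le c(a_j) \quad \text{for all } j \in [m].
\end{equation}
This says that $a_j \le s_i$ implies $b_j \le s_i$ for all $i$ and $j$ or,
equivalently, that
\begin{equation} \label{eq:count}
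\# (S \cap [s_i]) \le \# (T \cap [s_i]) \quad \text{for all } i \in [k].
\end{equation}

\begin{proposition} \label{prop:gamma}
We have
\begin{equation} \label{eq:gamma}
h(\sigma,t) = \sum_{(S,T)} t^{\# S} (1+t)^{n - 2 \, \# S},
\end{equation}
where the sum runs over the admissible pairs with $S \cap T = \varnothing$.
\end{proposition}

\begin{proof}
To a point $x \in \NN^n$ with coordinate sum at most $n$, assign its support
$S = \{a_1 < \cdots < a_m\}$ and the set $T$ of partial sums
$b_j = x_1 + \cdots + x_{a_j}$. This is a bijection onto the pairs of subsets
of $[n]$ of the same size; its inverse is given by $x_{a_j} = b_j - b_{j-1}$,
with $b_0 = 0$. The sum $x_1 + \cdots + x_{s_i}$ is the largest $b_j$ with
$a_j \le s_i$, or zero if there is none. Hence $x \in \qQ_\sigma$ if and only
if $(S,T)$ is admissible, and $h(\sigma,t)$ is the sum of $t^{\# S}$ over all
admissible pairs.

Common elements of $S$ and $T$ contribute equally to the two sides
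of~(\ref{eq:count}). Thus the admissible pairs are obtained, once each, as
$(S \cup R, T \cup R)$, where $(S,T)$ is a disjoint admissible pair and $R$ is
any subset of $[n] \sm (S \cup T)$. Summing over $R$ gives~(\ref{eq:gamma}).
\end{proof}

Each summand in~(\ref{eq:gamma}) is palindromic and unimodal with center
$n/2$, and therefore so is $h(\sigma,t)$.

\section{Polytopality}
\label{sec:polytope}

This section proves the first assertion of Theorem~\ref{thm:main}. We begin
with some background on edge subdivisions.

Let $\Delta$ be the boundary complex of an $n$-dimensional simplicial
polytope. Its faces are regarded as sets of vertices and include the empty
set. For any set $F$ of vertices, let
\[ h_F(\Delta) = \sum_{F \subseteq G \in \Delta}
   t^{\# G - \# F} (1-t)^{n - \# G}. \]
Then $h(\Delta) := h_\varnothing(\Delta)$ is the \emph{$h$-polynomial} of the
polytope, and $h_F(\Delta) = 0$ if $F$ is not a face.

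The \emph{subdivision} $\Delta_e$ of $\Delta$ at an edge $e = \{u,v\}$ has one
new vertex $w$. The faces which do not contain $e$ are kept, and each face
$G \cup \{u,v\}$, with $G \cap e = \varnothing$, is replaced by the three
faces
\[ G \cup \{w\}, \qquad G \cup \{u,w\}, \qquad G \cup \{v,w\}. \]
In other words, the new faces are the sets $H \cup \{w\}$ with
$e \not\subseteq H$ and $H \cup e \in \Delta$. The following lemma is standard
(see~\cite{ES74} and~\cite[Section~2.4]{Ga05}); we include its proof.

\begin{lemma} \label{lem:flag}
If $\Delta$ is the boundary complex of an $n$-dimensional flag simplicial
polytope, then so is $\Delta_e$.
\end{lemma}

\begin{proof}
Let $\qQ$ be the polytope. Obtain a point $w$ by moving the midpoint of $e$
slightly away from an interior point of $\qQ$. Then $w$ lies on no facet
hyperplane, and the facets visible from $w$ are those which contain $e$. By
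the beneath-beyond theorem~\cite[Theorem~5.2.1]{Gr03}, the proper faces of the
convex hull of $\qQ$ and $w$ are the faces of $\qQ$ which lie in an invisible
facet, together with the pyramids with apex $w$ over the faces which lie in
both a visible and an invisible facet. A face $H \in \Delta$ lies in an
invisible facet exactly when $e \not\subseteq H$, and in a visible one exactly
when $H \cup e \in \Delta$. So the new polytope has boundary complex
$\Delta_e$.

Now let $K$ be a clique of $\Delta_e$. Then $H = K \sm \{w\}$ is a clique of
$\Delta$ which does not contain $e$, and hence is a face of both complexes. If
$w \in K$, then $\{z\} \cup e \in \Delta$ for every $z \in H$. In that case
$H \cup e$ is a clique, and hence a face, of $\Delta$, so that
$K \in \Delta_e$.
\end{proof}

Let $E = (e_1,\dots,e_p)$ be a list of distinct edges of $\Delta$. Subdividing
one edge destroys no other, so we may subdivide $e_1,\dots,e_p$ in this order.
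We denote the result by $\Delta_E$.

The list also defines a greedy procedure on any set $F$ of vertices: for
$i = 1,\dots,p$ in turn, delete the two endpoints of $e_i$ if both are still
present in the set. We say that $E$ \emph{clears} $F$ if nothing is left at
the end.

\begin{proposition} \label{prop:greedy}
We have
\[ h(\Delta_E) = \sum_{F} t^{\# F / 2} \, h_F(\Delta), \]
where the sum runs over the sets $F$ cleared by $E$.
\end{proposition}

\begin{proof}
We first check that, for an edge $e = \{u,v\}$ and a set $F$ of vertices of
$\Delta$,
\begin{equation} \label{eq:step}
h_F(\Delta_e) = \begin{cases}
0, & \text{if } e \subseteq F, \\
h_F(\Delta), & \text{if } \# (F \cap e) = 1, \\
h_F(\Delta) + t \, h_{F \cup e}(\Delta), & \text{if } F \cap e = \varnothing.
\end{cases}
\end{equation}
The first case holds because $e \notin \Delta_e$. In the other two, only the
faces $G \cup \{u,v\}$ which contain $F$ can cause a change. If
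$\# (F \cap e) = 1$, then exactly one of the three replacements of such a face
contains $F$, and it has the same size as the old face. If
$F \cap e = \varnothing$, then all three contain $F$. The face
$G \cup \{u,w\}$ makes up for the old one and, with $g = \# G$ and $f = \# F$,
the other two add
\[ t^{g-f+1} (1-t)^{n-g-1} + t^{g-f+2} (1-t)^{n-g-2}
   = t \cdot t^{g-f} (1-t)^{n-g-2}. \]
This is $t$ times the term of $G \cup \{u,v\}$ in $h_{F \cup e}(\Delta)$, which
proves~(\ref{eq:step}).

We now use induction on $p$. The empty list clears only the empty set, which
settles the case $p = 0$. For $p \ge 1$, let $e = e_1$ and
$E' = (e_2,\dots,e_p)$. The induction hypothesis, applied to $\Delta_e$, gives
\[ h(\Delta_E) = \sum_{F \text{ cleared by } E'}
   t^{\# F / 2} \, h_F(\Delta_e). \]
Each $F$ here is a union of edges in $E'$, so it consists of vertices of
$\Delta$. Substituting~(\ref{eq:step}), we get
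\[ h(\Delta_E) =
   \sum_{\substack{F \text{ cleared by } E' \\ e \not\subseteq F}}
   t^{\# F / 2} \, h_F(\Delta) \ +
   \sum_{\substack{F \text{ cleared by } E' \\ F \cap e = \varnothing}}
   t^{\# (F \cup e) / 2} \, h_{F \cup e}(\Delta). \]
By the definition of the procedure, the sets $F$ in the first sum are the sets
cleared by $E$ which do not contain $e$, and the sets $F \cup e$ in the second
are those which do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be the boundary complex of the $n$-dimensional cross-polytope.
Its faces are the sets
\[ F(S,T) = \{u_a : a \in S\} \cup \{v_b : b \in T\} \]
for disjoint $S, T \subseteq [n]$, so $\Delta$ is flag. A face $F$ is enlarged
by adding $u_a$, $v_a$ or neither for each unused index $a$. Hence
\[ h_F(\Delta) = \bigl( 2t + (1-t) \bigr)^{n - \# F} = (1+t)^{n - \# F}. \]

Let $E$ list the edges $\{u_a, v_b\}$ with $b \ne a$ and $b \le c(a)$, in the
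lexicographic order of the pairs $(a,b)$. By Lemma~\ref{lem:flag}, $\Delta_E$
is the boundary complex of an $n$-dimensional flag simplicial polytope.

On a face $F(S,T)$, the greedy procedure treats the elements $a \in S$ in
increasing order. It deletes $u_a$ along with the remaining $v_b$ of smallest
index, provided that there is one and $b \le c(a)$ (the condition $b \ne a$ is
automatic). Otherwise $u_a$ is never deleted. Thus $E$ clears $F(S,T)$ if and
only if $\# S = \# T$ and~(\ref{eq:adm}) holds, that is, if and only if $(S,T)$
is admissible. Propositions~\ref{prop:greedy} and~\ref{prop:gamma} now give
\[ h(\Delta_E) = \sum_{\substack{(S,T) \text{ admissible} \\
   S \cap T = \varnothing}} t^{\# S} (1+t)^{n - 2 \, \# S} = h(\sigma,t). \]
The remaining assertions were proven in Section~\ref{sec:gamma}.
\end{proof}

\begin{example}
Let $\sigma = (2,2)$. The subdivided edges correspond, in order, to the pairs
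$(a,b) = (1,2)$, $(2,1)$, $(3,1)$, $(3,2)$, $(3,4)$, $(4,1)$, $(4,2)$, $(4,3)$.
This list clears the empty face, the eight edges themselves, and five of the
six faces $F(S,T)$ with $\# S = \# T = 2$, the exception being
$F(\{1,2\},\{3,4\})$. We obtain a flag $4$-polytope with $16$ vertices and
$h$-polynomial
\[ (1+t)^4 + 8t(1+t)^2 + 5t^2 = 1 + 12t + 27t^2 + 12t^3 + t^4. \]
\end{example}

\begin{remark}
Edge subdivisions are a familiar tool in the study of $\gamma$-vectors. The
case $F = \varnothing$ of~(\ref{eq:step}) is due to
Gal~\cite[Section~2.4]{Ga05}. Buchstaber and Volodin~\cite{BV12} obtain all
flag nestohedra from the cube by the dual operation, and Aisbett and
Volodin~\cite{AV20} show that the $\gamma$-vector of any iterated edge
subdivision of the cross-polytope is the $f$-vector of a flag complex.
Proposition~\ref{prop:greedy} may be viewed as an explicit instance of
Stanley's expansion of the $h$-polynomial of a subdivision in terms of local
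$h$-polynomials~\cite[Theorem~3.2]{Sta92}; see
also~\cite[Proposition~6.1]{Ath12}. The greedy procedure is the one used for
transportation problems by Hoffman~\cite{Ho63}.
\end{remark}

\section{Arbor polytopes}
\label{sec:arbors}

This section proves Theorem~\ref{thm:arbor}. An \emph{arbor} $\tau$ on $[n]$ is
a rooted tree whose nodes are the blocks of a partition of $[n]$. For
$a \in [n]$, let $D(a)$ be the union of the block containing $a$ and all its
descendants. The polytope $\qQ_\tau$ consists of the points
$x \in \RR_{\ge 0}^n$ with $\sum_{b \in D(a)} x_b \le \# D(a)$ for all $a$, and
$h(\tau,t)$ counts its lattice points by the size of their support.
Compositions correspond to the case $D(a) = [c(a)]$.

We have $a \in D(a)$, and $a' \in D(a)$ implies $D(a') \subseteq D(a)$. Any two
of these sets are nested or disjoint. After relabeling so that
$\# D(1) \le \cdots \le \# D(n)$, it follows that
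\begin{equation} \label{eq:laminar}
a' < a \ \text{ and } \ D(a') \cap D(a) \ne \varnothing
\quad \Longrightarrow \quad a' \in D(a).
\end{equation}

Given $S, T \subseteq [n]$ of the same size, let each $a \in S$, in increasing
order, choose the smallest element of $T \cap D(a)$ not chosen before. We now
call $(S,T)$ \emph{admissible} if this is always possible. For compositions,
this agrees with~(\ref{eq:adm}). The next lemma is a direct version, for
arbors, of facts known for all preorders~\cite{Tha26,Zh26}.

\begin{lemma} \label{lem:arbor}
Let $S \subseteq [n]$.
\begin{itemize}
\item[(a)] If $\# T = \# S$, then $(S,T)$ is admissible if and only if
$\# (S \cap D(a)) \le \# (T \cap D(a))$ for all $a \in [n]$.
\item[(b)] The lattice points of $\qQ_\tau$ with support $S$ are in bijection
with the sets $T$ for which $(S,T)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $(S,T)$ is admissible, then the elements of $S \cap D(a)$ choose
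distinct elements of $T \cap D(a)$. Otherwise, let $a$ be the first element of
$S$ which cannot choose. All of $T \cap D(a)$ has then been chosen by smaller
elements of $S$. These lie in $D(a)$ by~(\ref{eq:laminar}), as does $a$ itself,
so the inequality fails for $a$.

(b) Let $x \in \NN^n$ have support $S$. Starting with all of $[n]$ free, let
each $a \in S$, in increasing order, occupy the $x_a$ smallest free elements of
$D(a)$. If this succeeds, then the elements of $S \cap D(a)$ occupy disjoint
subsets of $D(a)$ for every $a \in [n]$, so $x \in \qQ_\tau$. If it first fails
at $a$, then~(\ref{eq:laminar}) gives $\sum_{b \in D(a)} x_b > \# D(a)$, so
$x \notin \qQ_\tau$.

For $x \in \qQ_\tau$, let $T$ consist of the largest element occupied by each
$a \in S$. Every $a \in S$ then occupies exactly one element of $T$, namely the
smallest one in $D(a)$ which is still free, so $(S,T)$ is admissible. The
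inverse map takes an admissible pair and lets each $a \in S$ in turn occupy the
free elements of $D(a)$ up to and including the first which lies in $T$. That
element is the choice of $a$, so it exists, and $x_a$ is the number of
elements which $a$ occupies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbor}]
By Lemma~\ref{lem:arbor}(b), $h(\tau,t)$ is the sum of $t^{\# S}$ over all
admissible pairs. By part~(a), common elements of $S$ and $T$ do not affect
admissibility, so~(\ref{eq:gamma}) holds with $\tau$ in place of $\sigma$. Let
$\Delta$ be the boundary complex of the cross-polytope and let $E$ list the
edges $\{u_a, v_b\}$ with $b \in D(a) \sm \{a\}$ in lexicographic order. By
definition, $E$ clears a face $F(S,T)$ if and only if $(S,T)$ is admissible.
Proposition~\ref{prop:greedy} gives $h(\Delta_E) = h(\tau,t)$, and
Lemma~\ref{lem:flag} completes the proof.
\end{proof}

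\begin{remark}
The argument relies on~(\ref{eq:laminar}). It does not settle the
corresponding conjecture for arbitrary
preorders~\cite[Conjecture~5.1(d)]{AC26}.
\end{remark}

\end{document}
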